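\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Pure interval groups related to finite Coxeter groups\\ and twisted loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
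\maketitle

\begin{abstract}
We determine the rational lower central series of the pure interval group of every proper quasi-Coxeter element of type $D_n$, $E_6$, $E_7$ or $E_8$. The associated graded Lie algebra depends only on the rank $n$. Up to a central line, it is the positive part of the twisted loop algebra of $\mathfrak{sl}_n$. Thus the ranks of the successive quotients are bounded, while for the pure Artin groups they grow exponentially.

We deduce that the kernel of an $n$-dimensional Burau representation consists of exactly the pure elements that die in all torsion-free nilpotent quotients. It follows that the only irreducible representations of the Coxeter group that admit a Hecke deformation to the interval group are the exterior powers of the reflection representation. It also follows that, for $n\geq 5$, the embedding of parabolic subgroups and residual torsion-free nilpotence, which both hold for spherical Artin groups, cannot hold together.
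\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

An element $w$ of a finite Coxeter group $W$ determines a group $G([1,w])$, whose relations are read off from the shortest factorisations of $w$ into reflections. When $w$ is a Coxeter element, Bessis \cite{Bessis} proved that this interval group is the Artin group of $W$. A great deal is then known about it. Its parabolic subgroups embed \cite{vdL}, and every representation of $W$ deforms to it through the Hecke algebra. It is linear \cite{CohenWales,Digne}, and its pure subgroup is residually torsion-free nilpotent \cite{Marin}, with a graded Lie algebra described by Kohno \cite{Kohno}.

Quasi-Coxeter elements share with Coxeter elements the transitivity of the Hurwitz action \cite{BGRW}. Those that are not Coxeter elements are called proper. Baumeister, Neaime and Rees \cite{BNR} found presentations of their interval groups in type $D_n$, and with Holt \cite{BHNR2} in the other types. These presentations are supported on the diagrams of Carter \cite{Carter} and look very much like presentations of Artin groups. The questions at the end of \cite{BHNR2} ask how far the resemblance goes. They concern the word and conjugacy problems, the centre, torsion, the monoid, parabolic subgroups and asphericity.

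Several differences have been found. The interval groups of type $D_n$ are not isomorphic to the related Artin groups \cite{BHNR3} and, for $n \geq 5$, do not map onto the braid group on $n$ strands \cite{BPR}. The monoids of types $D_n$ ($n\geq5$) and $E_n$ are not cancellative \cite{CPZ}. The work closest to ours is the non-isomorphism argument of \cite{BHNR2}, which follows Tits \cite{Tits} and uses the abelianisation of the pure interval group
\[ P=\ker\big(G([1,w])\longrightarrow W\big). \]

We compute the whole rational lower central series of $P$. Let $\Phi$ be the root system of $W$, and $V$ its rational span. We write $S$, $S_0$ and $A$ for the spaces of self-adjoint, traceless self-adjoint and skew-adjoint endomorphisms of $V$. For $\alpha\in V$, we write $\alpha^2\in S$ for the map $v\mapsto(\alpha,v)\alpha$. Consider the graded Lie algebra
\[ \nn \;=\; zS\oplus z^2A\oplus z^3S_0\oplus z^4A\oplus z^5S_0\oplus\cdots\;\subset\;\End(V)[z]. \]
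Apart from the central line spanned by $z\cdot\mathrm{id}$, this is the part of positive degree of the twisted loop algebra of $\mathfrak{sl}(V)$; see \cite[Chapter~8]{Kac}. Our main theorem is the following, where $\bs t_\alpha$ is the generator of $G([1,w])$ related to the reflection in $\alpha$. The remaining notation is explained in Section~\ref{SecPrel}.

\begin{mainthm}\label{ThmLie}
Let $W$ be of type $D_n$ $(n\geq4)$ or $E_n$ $(n=6,7,8)$, and let $w$ be a proper quasi-Coxeter element of $W$. Then $P/[P,P]$ is free abelian of rank $n(n+1)/2$, and there is an isomorphism of graded Lie algebras
\[ \gr(P)\otimes\QQ\;\cong\;\nn \]
that maps the class of $\bs t_\alpha^2$ to $z\alpha^2$. In particular, for $k\geq2$, the rank of $\gamma_k(P)/\gamma_{k+1}(P)$ is $n(n-1)/2$ when $k$ is even, and $n(n+1)/2-1$ when $k$ is odd.
\end{mainthm}

The answer depends neither on the class of $w$ nor on the type of $W$, but only on $n$. By contrast, the pure Artin group maps onto the pure braid group on three strands, hence onto a free group of rank $2$, so that its ranks grow exponentially.

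Let $N$ be the intersection of the kernels of all homomorphisms from $P$ to torsion-free nilpotent groups. So $P$ is residually torsion-free nilpotent if and only if $N=1$. In the next three statements, $W$ and $w$ are as in Theorem~\ref{ThmLie}.

\begin{mainthm}\label{ThmBurau}
The subgroup $N$ is the kernel of the Burau representation $\rho:G([1,w])\to\GL_n(\QQ[q^{\pm1}])$ of Section~\ref{SecBurau}. The quotient $G([1,w])/N$ is torsion-free, has infinite cyclic centre, and has soluble word problem.
\end{mainthm}

Let $M$ be a finite-dimensional complex representation of $W$. A \emph{deformation} of $M$ is a homomorphism $\sigma:G([1,w])\to\GL(M[[z]])$ that reduces to $M$ modulo $z$. It is a \emph{Hecke deformation} if $(\sigma(\bs t_\alpha)-1)(\sigma(\bs t_\alpha)+q)=0$ for all $\alpha\in\Phi$, where $q=1+z$.

\begin{maincor}\label{CorHecke}
Every deformation factors through the image of $\rho$. A representation of $W$ admits a Hecke deformation if and only if it is a direct sum of exterior powers of $V\otimes\CC$.
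\end{maincor}

\begin{maincor}\label{CorIncompatible}
Suppose that $n\geq5$.
\begin{itemize}
\item[(1)] There is a divisor $x$ of $w$ such that $G([1,x])$ is the braid group on five strands and the map $G([1,x])\to G([1,w])/N$ is not injective. Hence either $G([1,x])\to G([1,w])$ is not injective, or $P$ is not residually torsion-free nilpotent.
\item[(2)] Suppose that $W$ is of type $D_n$ and that one of the two negative cycles of $w$ has length at least $5$, as is always the case for $n\geq9$. Then either the interval complex of $w$ is not aspherical, or $P$ is not residually torsion-free nilpotent.
\end{itemize}
\end{maincor}

The faithful Lawrence--Krammer representations of Artin groups are deformations of representations of $W$; see \cite{Marin}. By the two corollaries, for $n\geq5$ no deformation to $G([1,w])$ is faithful on all of its parabolic braid groups.

We do not decide whether $N$ is trivial. So Theorem~\ref{ThmBurau} answers the questions of \cite{BHNR2} on the word problem, the centre and torsion only modulo $N$, and the question of asphericity remains open in type $D_n$. We do not treat the non-simply laced types. The proofs use no computer calculations.

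Section~\ref{SecPrel} fixes the notation and ends with an outline of the proof. In Section~\ref{SecPure}, we find generators and relations in $\gr(P)$. Section~\ref{SecBurau} is devoted to the Burau representation, and Section~\ref{SecLoop} to a presentation of $\nn$. The results above are proved in Section~\ref{SecProof}. One calculation is deferred to Appendix~\ref{AppLemma}.

\section{Definitions and Preliminaries}\label{SecPrel}

\subsection{Quasi-Coxeter elements}\label{SubQCox}

Throughout, $W$ is a finite simply laced Coxeter group of rank $n$. Its roots satisfy $(\alpha,\alpha)=2$, and $T=\{t_\alpha\mid\alpha\in\Phi\}$ is its set of reflections. Note that $t_\alpha=1-\alpha^2$. If $n$ linearly independent roots have pairwise non-positive inner products and their reflections generate $W$, then they form a simple system.

For $x\in W$, let $\ell_T(x)$ be the length of $x$ over $T$, and let $\Mov(x)$ be the image of $1-x$. A \emph{reduced decomposition} of $x$ is a product of $\ell_T(x)$ reflections equal to $x$. Its roots form a basis of $\Mov(x)$ \cite{Carter}. We call $x$ a \emph{divisor} of $w$, and write $x\preceq w$, if $\ell_T(x)+\ell_T(x^{-1}w)=\ell_T(w)$. The set of divisors is denoted by $[1,w]$. Every subword of a reduced decomposition of $w$ is a divisor of $w$. We have $t_\alpha\preceq x$ if and only if $\alpha\in\Mov(x)$, and then $x$ has reduced decompositions that begin with $t_\alpha$, and others that end with $t_\alpha$; see \cite{Bessis}.

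\begin{definition}
An element $w\in W$ is a quasi-Coxeter element if it has a reduced decomposition into $n$ reflections that generate $W$. It is proper if it is not the product of the reflections of a simple system.
\end{definition}

Let $w$ be a quasi-Coxeter element. We use the following results of \cite[Theorems~1.1 and~6.1, Corollary~6.11]{BGRW}. Any two reduced decompositions of $w$ are related by Hurwitz moves $(s,t)\leftrightarrow(t,tst)$ on adjacent factors. Every divisor $x$ of $w$ is a quasi-Coxeter element of the parabolic subgroup $W_x$ with root system $\Phi\cap\Mov(x)$.

The \emph{diagram} of a reduced decomposition has the factors as vertices, and an edge between any two that do not commute. By \cite{Carter}, every element of $W$ has a reduced decomposition made of two consecutive sets of pairwise commuting reflections. Its diagram is bipartite, and is called a \emph{Carter diagram}.

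In type $D_n$, the roots are $\pm e_i\pm e_j$ for an orthonormal basis $(e_i)$. Fix $m$ with $1\leq m\leq n/2$. As in \cite{BNR}, put $s_1=t_{e_m+e_{m+1}}$ and $s_i=t_{e_{i-1}-e_i}$ for $2\leq i\leq n$. If $\varepsilon_i$ is the change of sign of $e_i$, then
\begin{equation}\label{EqtWm}
w_m:=s_2\cdots s_m\,s_1s_{m+1}\,s_{m+2}\cdots s_n=(s_2\cdots s_m\varepsilon_m)(\varepsilon_{m+1}s_{m+2}\cdots s_n)
\end{equation}
has two negative cycles, of lengths $m$ and $n-m$. These elements represent the conjugacy classes of quasi-Coxeter elements, and $w_m$ is proper when $m\geq2$.

We shall need the following facts. They are clear in type $D_n$. In type $E_n$, they hold because the subsystems of each of the types $2A_1$, $A_2$, $A_3$ and $D_4$ form a single orbit \cite{Dynkin,Carter}.

\begin{lemma}\label{LemSubsystems}
In a root system of type $D_n$ $(n\geq4)$ or $E_n$, the subsystems of type $D_4$ are conjugate under $W$, and every subsystem of type $2A_1$, $A_2$ or $A_3$ is contained in one of them.
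\end{lemma}

\subsection{Interval groups}\label{SubInterval}

\begin{definition}
The interval group $G=G([1,w])$ has a generator $\bs x$ for each $x\in[1,w]$, and a relation $\bs x\bs y=\bs r$ whenever $xy=r\preceq w$ and $\ell_T(x)+\ell_T(y)=\ell_T(r)$. The pure interval group $P$ is the kernel of the map $G\to W$, $\bs x\mapsto x$.
\end{definition}

For $x\preceq w$, there is a natural homomorphism $G([1,x])\to G$. From the factorisations $w=x\cdot x^{-1}w=x^{-1}w\cdot w^{-1}xw$, we see that $\bs w^{-1}\bs x\bs w$ is the generator related to $w^{-1}xw$. So $\bs w^h$ is central, where $h$ is the order of $w$.

Let $s,t$ be distinct reflections with $st\preceq w$. If $s$ and $t$ commute, then so do $\bs s$ and $\bs t$. Otherwise $\bs{st}=\bs{tu}=\bs{us}$, where $u=tst$. In this case $\bs{sts}=\bs{tst}$, and $(\bs{st})^3=\bs s\bs t^2\bs u^2\bs s$. Therefore
\begin{equation}\label{EqtA2}
(\bs{st})^3=\bs s^2\bs t^2\bs u^2\quad\text{commutes with } \bs s,\ \bs t \text{ and } \bs u.
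\end{equation}

In particular, Hurwitz moves lift to $G$. Hence, if $t_1\cdots t_n$ is a reduced decomposition of a quasi-Coxeter element $w$, then $\bs t_1,\dotsc,\bs t_n$ generate $G$, and each $\bs t$ with $t\in T$ is conjugate to one of them.

The \emph{interval complex} $K$ has a $k$-simplex for each sequence $(x_1,\dotsc,x_k)$ of non-trivial elements whose lengths add up and whose product divides $w$. Faces are obtained by deleting an end term or multiplying two adjacent terms. It is a finite complex with one vertex, and $\pi_1(K)=G$.

\subsection{The lower central series}\label{SubLCS}

We put $\gamma_1(P)=P$ and $\gamma_{k+1}(P)=[P,\gamma_k(P)]$. The commutator makes $\gr(P)=\bigoplus_{k\geq1}\gamma_k(P)/\gamma_{k+1}(P)$ a graded Lie ring, generated in degree $1$. Conjugation in $G$ induces an action of $W$ on $\gr(P)$ by automorphisms.

For a finite-dimensional vector space $M$ in characteristic $0$, let $\Gamma_k\subset\GL(M[[z]])$ be the group of elements congruent to $1$ modulo $z^k$. The quotients $\Gamma_1/\Gamma_k$ are torsion-free nilpotent, and $\bigoplus_k\Gamma_k/\Gamma_{k+1}$ is the Lie algebra $z\End(M)[z]$. So a homomorphism $P\to\Gamma_1$ induces a homomorphism of graded Lie algebras $\gr(P)\otimes\QQ\to z\End(M)[z]$.

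\subsection{Strategy of the proof}

\textit{Step 1: Generators.} We show that $\gr(P)$ is generated by the classes $\tau_\alpha$ of the squares $\bs t_\alpha^2$, and that $W$ permutes these as it permutes the reflections. This is true for every quasi-Coxeter element. It allows us to transport a relation from one subsystem to all of its conjugates, including those that are not related to a divisor of $w$.

\medskip
\textit{Step 2: Relations.} A proper quasi-Coxeter element has a divisor whose Carter diagram is a $4$-cycle. The fourth power of its lift produces linear relations between the $\tau_\alpha$. They force $\tau_\alpha$ to be a quadratic function of $\alpha$. This is the only step where we use that $w$ is proper.

\medskip
\textit{Step 3: A lower bound.} The Burau representation, expanded at $q=1$, gives a homomorphism from $\gr(P)\otimes\QQ$ onto $\nn$.

\medskip
\textit{Step 4: An upper bound.} The relations of Step 2 define a Lie algebra $\hh$ that maps onto $\gr(P)\otimes\QQ$. We prove that the composite $\hh\to\nn$ is an isomorphism.

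\section{Generators and relations for the graded Lie ring}\label{SecPure}

\subsection{Lifting the reflections}

Let $\tau_\alpha=\tau_{-\alpha}$ be the class of $\bs t_\alpha^2$ in $P/[P,P]$. The first assertion of the next proposition can also be obtained from the presentations in \cite{BNR,BHNR2} and \cite{CST}. Our induction is modelled on the one used by Bessis for Coxeter elements.

\begin{proposition}\label{PropGenerators}
Let $w$ be a quasi-Coxeter element. Then $P$ is the normal closure of the elements $\bs t^2$, $t\in T$. The classes $\tau_\alpha$ generate $P/[P,P]$, and $u\cdot\tau_\alpha=\tau_{u\alpha}$ for all $u\in W$.
\end{proposition}

\begin{proof}
Let $P^\circ$ be the normal closure of the squares and $\overline G=G/P^\circ$. Let $\Omega$ be the set of $P^\circ$-conjugacy classes of the elements $g\bs tg^{-1}$, for $g\in G$ and $t\in T$. The group $\overline G$ acts on $\Omega$, and each class has an image in $\overline G$ and an image in $T$. It is enough to prove that $\overline G\to W$ and $\Omega\to T$ are bijective. We argue by induction on $n$, allowing $W$ to be reducible. The case $n=0$ is trivial.

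Let $\omega,\omega'\in\Omega$ have images $g,g'$ in $\overline G$. We call the pair \emph{standard} if
\[ g\omega'=\omega'\text{ and }g'\omega=\omega,\qquad\text{or}\qquad gg'\omega=\omega'\text{ and }g'g\omega'=\omega. \]
Then $(gg')^2=1$ or $(gg')^3=1$, respectively. The action of $\overline G$ preserves standard pairs. By Section~\ref{SubInterval}, the classes of $\bs s$ and $\bs t$ form a standard pair whenever $st\preceq w$.

Write $w=xt_\beta$ with $\ell_T(x)=n-1$. Choose a simple system $\alpha_1,\dotsc,\alpha_{n-1}$ of $W_x$, and let $\omega_i$ be the class of $\bs t_{\alpha_i}$. By induction, $W_x$ lifts to a subgroup of $\overline G$, which permutes the classes of the $\bs s$, for $s\in T\cap W_x$, as it permutes the reflections. In particular, any two of $\omega_1,\dotsc,\omega_{n-1}$ form a standard pair. Choose $u\in W_x$ such that $\alpha_n:=u\beta$ satisfies $(\alpha_n,\alpha_i)\leq0$ for all $i<n$. Then $\alpha_1,\dotsc,\alpha_n$ is a simple system of $W$. Let $\omega_n$ be the image under $u$ of the class of $\bs t_\beta$. Every reflection $s$ of $W_x$ satisfies $st_\beta\preceq w$. Taking $s=u^{-1}t_{\alpha_i}u$, we see that $(\omega_i,\omega_n)$ is standard.

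The images of $\omega_1,\dotsc,\omega_n$ generate $\overline G$ and satisfy the Coxeter relations. Hence $\overline G=W$. Moreover, $\Omega$ is the union of the orbits of the $\omega_i$.

Since $t_{\alpha_i}$ fixes $\omega_i$, it remains to show that $v\alpha_i=\alpha_j$ implies $v\omega_i=\omega_j$ for $v\in W$. We use induction on the Coxeter length of $v$, as in \cite{Deodhar}. If $v\neq1$, choose $k$ with $v\alpha_k<0$; so $k\neq i$. Write $v=v'v''$, where $v''\in\langle t_{\alpha_i},t_{\alpha_k}\rangle$ and $v'$ is shortest in its coset. The roots $v'\alpha_i$ and $v'\alpha_k$ are positive. So $v''\alpha_k$ is negative and, since $v\alpha_i$ is simple, $v''\alpha_i$ is simple. If $(\alpha_i,\alpha_k)=0$, this forces $v''=t_{\alpha_k}$, which fixes $\alpha_i$ and $\omega_i$. Otherwise it forces $v''=t_{\alpha_i}t_{\alpha_k}$, which maps $\alpha_i$ to $\alpha_k$ and $\omega_i$ to $\omega_k$. We conclude by applying the induction hypothesis to $v'$.
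\end{proof}

\subsection{The divisors of type $D_4$}

From now on, $W$ and $w$ are as in Theorem~\ref{ThmLie}. The next lemma is visible in Carter's tables. We include a short argument.

\begin{lemma}\label{LemSquare}
There is a divisor $x$ of $w$ such that $W_x$ has type $D_4$ and, in suitable standard coordinates, $x$ is the product of a quarter turn of the plane $\langle e_1,e_2\rangle$ and a quarter turn of the plane $\langle e_3,e_4\rangle$.
\end{lemma}

\begin{proof}
Take a Carter diagram of $w$. If it were a forest, its roots would form a simple system after changes of sign, and $w$ would not be proper. So it has an induced cycle, of even length $2k\geq4$. We can choose signs so that all but at most one of the inner products along the cycle are $-1$. They are not all $-1$, since the sum of the roots is non-zero. So these roots may be written as $e_1-e_2,\dotsc,e_{2k-1}-e_{2k},e_{2k}+e_1$.

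The corresponding subword $y$ is a signed permutation with two cycles of length $k$. Both are negative because $\ell_T(y)=2k$. After a signed permutation of the coordinates, $y$ is therefore the element $w_k$ of Equation~\eqref{EqtWm} in type $D_{2k}$. Its divisor $x=s_ks_1s_{k+1}s_{k+2}=(s_k\varepsilon_k)(\varepsilon_{k+1}s_{k+2})$ has the required form.
\end{proof}

Up to sign, the roots of a system of type $D_4$ are partitioned into three orthogonal bases $\{e_i\pm e_j,\ e_k\pm e_l\}$, which we call its \emph{frames}. The Coxeter group of type $D_4$ induces all permutations of the three frames. For a frame $F$, we put $\tau(F)=\sum_{\alpha\in F}\tau_\alpha$.

\begin{proposition}\label{PropRelations}
The following relations hold in $\gr(P)$.
\begin{itemize}
\item[(1)] $\tau(F)=\tau(F')$ for any two frames of a subsystem of type $D_4$.
\item[(2)] $[\tau_\alpha,\tau_\beta]=0$ whenever $(\alpha,\beta)=0$.
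\item[(3)] $[\tau_\alpha,\tau_\beta+\tau_{\alpha+\beta}]=0$ whenever $(\alpha,\beta)=-1$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{LemSubsystems} and Proposition~\ref{PropGenerators}, we may work in $G([1,x])$, with $x$ as in Lemma~\ref{LemSquare}, and it is enough to check one relation in each $W_x$-orbit.

Let $a$ be either of the reflections $t_{e_1\pm e_2}$, and $b$ either of the reflections $t_{e_3\pm e_4}$. Then $abx=\varepsilon_i\varepsilon_j$ for some $i\in\{1,2\}$ and $j\in\{3,4\}$. So we have a reduced decomposition
\[ x=abcd,\qquad c=t_{e_i-e_j},\quad d=t_{e_i+e_j}. \]
Hence $\bs a$ commutes with $\bs b$, and $\bs c$ with $\bs d$. As the signs vary, these pairs represent all three orbits of pairs of commuting reflections. This proves (2). Since $bc\preceq x$ has order $3$, and the subsystems of type $A_2$ form one orbit, (3) follows from Equation~\eqref{EqtA2}.

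Put $x_0=ab$, $x_1=cd$, $x_2=x^{-1}x_0x$ and $x_3=x^{-1}x_1x$. Since $x^2=-1$ on $\Mov(x)$, we have $\bs x=\bs x_0\bs x_1=\bs x_1\bs x_2=\bs x_2\bs x_3=\bs x_3\bs x_0$. The element $\bs x^4$ is central in $G([1,x])$, so
\[ \bs x^4=\bs x_0\bs x_1^2\bs x_2^2\bs x_3^2\bs x_0=\bs x_0^2\bs x_1^2\bs x_2^2\bs x_3^2. \]
Each $\bs x_k$ is the product of the lifts of two reflections, and these lifts commute. The four roots that occur in $x_0$ and $x_2$ form the frame $F_1$ containing $e_1-e_2$. Those that occur in $x_1$ and $x_3$ form the frame $F_2\neq F_1$ containing $e_i-e_j$. So the class of $\bs x^4$ is $\tau(F_1)+\tau(F_2)$. This class is fixed by $W_x$. If $F_3$ is the third frame, we obtain
\[ \tau(F_1)+\tau(F_2)=\tau(F_1)+\tau(F_3)=\tau(F_2)+\tau(F_3), \]
which proves (1).
\end{proof}

Relations (2) and (3) are those of the pure Artin group \cite{Kohno}. The whole difference between the two situations comes from (1).

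\subsection{Decomposition on path roots}

Fix a simple system $\alpha_1,\dotsc,\alpha_n$. A \emph{path root} is the sum of the simple roots along a path in the Dynkin diagram, possibly with a single vertex. There are $n(n+1)/2$ path roots. Identify $S$ with the symmetric square of $V$. The monomial $\alpha_i\alpha_j$ occurs in the square of a path root exactly when its path contains the path from $\alpha_i$ to $\alpha_j$. By triangularity, \emph{the squares of the path roots form a basis of $S$}.

\begin{proposition}\label{PropPath}
The group $P/[P,P]$ is generated by the classes $\tau_\gamma$, where $\gamma$ is a path root.
\end{proposition}

\begin{proof}
Let $\gamma$ be a positive root that is not a path root. We claim that there are positive roots $\beta_0,\dotsc,\beta_3$ that form a simple system of type $D_4$ with central vertex $\beta_0$, such that $\gamma$ is $\beta_0+\beta$ or $2\beta_0+\beta$, where $\beta=\beta_1+\beta_2+\beta_3$.

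We use induction on the height. Write $\gamma=\gamma'+\alpha=t_\alpha\gamma'$, with $\alpha$ simple and $\gamma'$ a positive root. If $\gamma'$ is a path root, then $\alpha$ lies outside its path and is adjacent to an interior vertex $\beta_0$ of that path. We take for $\beta_1$ and $\beta_2$ the sums over the two remaining parts of the path, and put $\beta_3=\alpha$. Otherwise, there are roots $\beta_i$ as claimed for $\gamma'$. If $\alpha$ is one of them, then $\gamma$ is the highest root of the same subsystem. If it is not, then the roots $t_\alpha\beta_i$ are positive and are as claimed for $\gamma$.

The frames of the subsystem are
\[ \{\beta_1,\beta_2,\beta_3,2\beta_0+\beta\},\qquad \{\beta_0+\beta_1,\beta_0+\beta_2,\beta_0+\beta_3,\beta_0+\beta\}, \]
\[ \{\beta_0,\ \beta_0+\beta_1+\beta_2,\ \beta_0+\beta_1+\beta_3,\ \beta_0+\beta_2+\beta_3\}. \]
Apply Proposition~\ref{PropRelations}(1) to the last frame and the frame that contains $\gamma$. This expresses $\tau_\gamma$ as an integer combination of classes of roots of smaller height, and the result follows.
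\end{proof}

\section{The Burau representation}\label{SecBurau}

\subsection{Construction}

The construction below combines the subspace description of intervals due to Brady and Watt \cite{BradyWatt} with the usual $q$-deformation of the Seifert form \cite{Givental}. Since $\Mov(w)=V$, we can define $\chi(u,v)=((1-w)^{-1}u,v)$. As $w$ is orthogonal, we have
\begin{equation}\label{EqtChi}
\chi(u,v)=-\chi(wv,u),\qquad \chi(u,v)+\chi(v,u)=(u,v).
\end{equation}
In particular, $\chi(\alpha,\alpha)=1$ for $\alpha\in\Phi$, and $\chi$ is non-degenerate on every subspace.

\begin{definition}
For a subspace $U$ of $V$, let $R_U$ be the unique $\QQ[q]$-linear endomorphism of $V[q]$ such that, for all $v\in V[q]$ and $u\in U$,
\[ R_Uv-v\in U[q]\qquad\text{and}\qquad\chi(R_Uv,u)=-q\,\chi(u,v). \]
\end{definition}

By Equation~\eqref{EqtChi}, we have $R_V=qw$. For the line spanned by a root $\alpha$, we write $R_\alpha$ and find
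\begin{equation}\label{EqtRalpha}
R_\alpha v=v-c_\alpha(v)\,\alpha,\qquad c_\alpha(v)=\chi(v,\alpha)+q\chi(\alpha,v).
\end{equation}
As $c_\alpha(\alpha)=1+q$, the map $R_\alpha$ is diagonalisable over $\QQ(q)$, with eigenvalues $-q,1,\dotsc,1$. It specialises to $t_\alpha$ at $q=1$. Moreover $R_\alpha^2v=v+(q-1)c_\alpha(v)\alpha$. So, with $z=q-1$,
\begin{equation}\label{EqtFirstOrder}
R_\alpha^2\equiv1+z\alpha^2\pmod{z^2}.
\end{equation}

\begin{lemma}\label{LemProduct}
If $\chi(U,U')=0$, then $R_UR_{U'}=R_{U+U'}$.
\end{lemma}

\begin{proof}
Let $v'=R_{U'}v$ and $v''=R_Uv'$, so that $v''-v\in(U+U')[q]$. For $u\in U$, we have $\chi(v'',u)=-q\chi(u,v')=-q\chi(u,v)$. For $u'\in U'$, we have $\chi(v'',u')=\chi(v',u')=-q\chi(u',v)$.
\end{proof}

\begin{proposition}\label{PropBurau}
If $t_\alpha t_\beta\preceq w$ and $t_\alpha \neq t_\beta$, then $\chi(\alpha,\beta)=0$. The map $\bs x\mapsto R_{\Mov(x)}$ extends to a homomorphism $\rho:G\to\GL(V[q^{\pm1}])$.
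\end{proposition}

\begin{proof}
We have $\beta\in\Mov(t_\alpha w)$, so $\beta=(1-w)u+(wu,\alpha)\alpha$ for some $u\in V$. By Equation~\eqref{EqtChi}, $\chi(\alpha,(1-w)u)=-(wu,\alpha)$. Hence $\chi(\alpha,\beta)=0$.

Now let $\bs x\bs y=\bs r$ be a defining relation of $G$. Reduced decompositions of $x$ and $y$ concatenate to one of $r$. So $\Mov(r)=\Mov(x)+\Mov(y)$ and, by the first assertion, $\chi(\Mov(x),\Mov(y))=0$. Lemma~\ref{LemProduct} shows that the relation is preserved. It also shows that $R_{\Mov(x)}$ is a product of maps $R_\alpha$, hence invertible.
\end{proof}

\subsection{Torsion and centre of the image}

The lattice argument in the next proof is adapted from the theory of paraunitary groups; see \cite{Dietzel}.

\begin{proposition}\label{PropImage}
The group $\rho(G)$ is torsion-free and has infinite cyclic centre.
\end{proposition}

\begin{proof}
We extend scalars to $\RR$; the definition of $R_U$ and Lemma~\ref{LemProduct} are unchanged. Let $\mathcal M$ be the monoid generated by the maps $R_L$, where $L$ runs over the lines of $V_\RR$. Each $R_L$ has determinant $-q$. If $L$ lies in a plane $U$, then $R_U=R_LR_{L''}$, where $L''$ is the line of $U$ with $\chi(L,L'')=0$.

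Put $\Lambda_0=V_\RR[[q]]$. By a \emph{sublattice}, we mean an $\RR[[q]]$-submodule of $\Lambda_0$ of finite codimension. Let $U$ be a line or a plane. At $q=0$, the map $R_U$ is a projection onto $\{v\mid\chi(v,U)=0\}$. Comparing codimensions, we get
\[ R_U\Lambda_0=\{v\in\Lambda_0\mid\chi(v(0),U)=0\}. \]
So the sublattices of codimension $1$ are the $R_L\Lambda_0$. By induction, every sublattice is of the form $g\Lambda_0$ with $g\in\mathcal M$.

We claim that $g$ is unique, and use induction on the codimension. Let $g\in R_L\mathcal M$ and $g'\in R_{L'}\mathcal M$ give the same sublattice $\Lambda$. If $L=L'$, we cancel $R_L$ and obtain $g=g'$. Otherwise put $U=L+L'$. Then $\Lambda\subset R_L\Lambda_0\cap R_{L'}\Lambda_0=R_U\Lambda_0$, so $\Lambda=R_Ug''\Lambda_0$ for some $g''\in\mathcal M$. The element $R_Ug''$ lies in both $R_L\mathcal M$ and $R_{L'}\mathcal M$. By the first case, it is equal to both $g$ and $g'$.

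Now let $f\in\rho(G)$ have finite order. It preserves the sublattice $\bigcap_if^i\Lambda_0=g\Lambda_0$, where $g\in\mathcal M$. We have $\rho(\bs w^h)=q^h$, and $R_\alpha^{-1}\rho(\bs w)\in\mathcal M$ for all $\alpha\in\Phi$. So $q^{hk}f\in\mathcal M$ for large $k$. The elements $q^{hk}fg$ and $q^{hk}g$ of $\mathcal M$ give the same sublattice. Hence $f=1$.

A central element of $\rho(G)$ preserves the image of each $R_\alpha-1$. So it has every root as an eigenvector and, since $\Phi$ is irreducible, it is a scalar. Its determinant is a power of $-q$, so this scalar is $\pm q^k$. The centre is therefore a torsion-free subgroup of $\{\pm q^k\mid k\in\mathbb Z\}$ that contains $q^h$.
\end{proof}

\section{A presentation of the loop algebra}\label{SecLoop}

\begin{definition}\label{DefH}
Let $\hh$ be the graded Lie algebra generated by the vector space $S$ in degree $1$, subject to the relations $[\alpha^2,\xi]=0$ for all $\alpha\in\Phi$ and all $\xi\in S$ that commute with $t_\alpha$.
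\end{definition}

Since $t_\alpha=1-\alpha^2$, the map $\xi\mapsto z\xi$ extends to a homomorphism $\kappa:\hh\to\nn$. In this section, brackets are taken in $\hh$. For $u,v\in V$, we write $uv\in S$ for the map $y\mapsto\frac12\big((u,y)v+(v,y)u\big)$, and $u\wedge v\in A$ for the map $y\mapsto(v,y)u-(u,y)v$.

\subsection{The case $n=4$}

\begin{lemma}\label{LemD4}
Let $U$ be the span of a subsystem of type $D_4$, and let $S_U$ be the span of the $uv$ with $u,v\in U$. Then $\kappa$ is injective on $[S_U,S_U]$.
\end{lemma}

\begin{proof}
Use standard coordinates on $U$, and let $\{i,j,k,l\}=\{1,2,3,4\}$. For $\alpha=e_i\pm e_j$, we have $\alpha^2=e_i^2+e_j^2\pm2e_ie_j$. The reflection $t_\alpha$ commutes with $e_k^2$, $e_ke_l$, $e_ie_j$ and $(e_i\mp e_j)e_k$. Adding and subtracting the relations for the two signs, we get
\begin{gather*}
[e_i^2+e_j^2,e_k^2]=[e_ie_j,e_k^2]=[e_ie_j,e_ke_l]=[e_i^2+e_j^2,e_ie_j]=0,\\
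2[e_ie_j,e_je_k]=[e_i^2+e_j^2,e_ie_k].
\end{gather*}
For fixed $k$, the first relation holds for all three pairs of other indices, so $[e_i^2,e_k^2]=0$. It follows that $[S_U,S_U]$ is spanned by the six elements $[e_i^2,e_ie_j]$ with $i<j$. Their images $\frac12z^2\,e_i\wedge e_j$ are linearly independent.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{LemDegreeTwo}
The map $\kappa$ is injective in degree $2$.
\end{lemma}

\begin{proof}
For $\alpha\in\Phi$, define a linear map $\mu_\alpha:V\to\hh_2$ by $\mu_\alpha(v)=[\alpha^2,\alpha v]$. We have $\mu_{-\alpha}=-\mu_\alpha$ and $\kappa(\mu_\alpha(v))=z^2\,\alpha\wedge v$. Every $\xi\in S$ is the sum of an element that commutes with $t_\alpha$ and an element $\alpha v$. Since the $\alpha^2$ span $S$, the elements $\mu_\alpha(v)$ span $\hh_2$.

The roots that are not orthogonal to $\alpha$ span $V$. Indeed, let $V_0$ be their span, and let $\delta$ be a root orthogonal to $\alpha$ but not to $V_0$. Then $(\delta,\gamma)=-1$ for some root $\gamma$ not orthogonal to $\alpha$, and $\delta=(\delta+\gamma)-\gamma\in V_0$. So $\Phi\subset V_0\cup V_0^\perp$, and $V_0=V$ by irreducibility.

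Suppose that $\alpha$, $\beta$ and $\alpha+\beta$ are roots, and let $\gamma$ be a root not orthogonal to $\alpha$. Then $\alpha,\beta,\gamma$ lie in a subsystem of type $A_2$ or $A_3$, hence in one of type $D_4$ by Lemma~\ref{LemSubsystems}. Lemma~\ref{LemD4} gives $\mu_{\alpha+\beta}(\gamma)=\mu_\alpha(\gamma)+\mu_\beta(\gamma)$. Therefore $\mu_{\alpha+\beta}=\mu_\alpha+\mu_\beta$. By induction on the height, there is a bilinear map $\mu:V\times V\to\hh_2$ with $\mu(\alpha,v)=\mu_\alpha(v)$ for all $\alpha\in\Phi$.

Finally, $\mu(\alpha,\alpha)=0$ for all roots. As the $\alpha^2$ span $S$, the map $\mu$ is alternating. Hence $\dim\hh_2\leq\dim A$. Since $\kappa$ maps $\hh_2$ onto $z^2A$, the result follows.
\end{proof}

\begin{proposition}\label{PropPresentation}
The map $\kappa:\hh\to\nn$ is an isomorphism.
\end{proposition}

\begin{proof}
We may extend scalars to $\RR$ and choose an orthonormal basis of $V_\RR$. By Lemma~\ref{LemDegreeTwo}, every linear relation between commutators of two symmetric matrices holds in $\hh$. Lemma~\ref{LemAppendix} shows that these relations define $\nn$.
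\end{proof}

\section{The proof of the main theorem}\label{SecProof}

\subsection{The lower central series}

\begin{proof}[Proof of Theorem~\ref{ThmLie}]
We substitute $q=1+z$ in $\rho$. Modulo $z$, we obtain the reflection representation of $W$. So $\rho(P)\subset\Gamma_1$, and $\rho$ induces a homomorphism of graded Lie algebras
\[ g:\gr(P)\otimes\QQ\longrightarrow z\End(V)[z]. \]
By Equation~\eqref{EqtFirstOrder}, $g(\tau_\alpha)=z\alpha^2$. The classes of the path roots generate $P/[P,P]$ by Proposition~\ref{PropPath}, and their images form a basis of $zS$. Hence $P/[P,P]$ is free abelian of rank $n(n+1)/2$, and there is a linear isomorphism $f:S\to P/[P,P]\otimes\QQ$ with $f(\alpha^2)=\tau_\alpha$ for all $\alpha\in\Phi$.

The space of elements of $S$ that commute with $t_\alpha$ is spanned by the $\beta^2+(t_\alpha\beta)^2$, for $\beta\in\Phi$. By Proposition~\ref{PropRelations}(2) and (3), we have $[\tau_\alpha,\tau_\beta+\tau_{t_\alpha\beta}]=0$. So $f$ extends to a surjective homomorphism $f:\hh\to\gr(P)\otimes\QQ$. The composite $g\circ f$ is $\kappa$, which is an isomorphism onto $\nn$ by Proposition~\ref{PropPresentation}. Therefore $g$ is injective, with image $\nn$.
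\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBurau}]
The groups $\Gamma_1/\Gamma_k$ are torsion-free nilpotent and $\bigcap_k\Gamma_k=1$. Hence $N\subset\ker\rho$.

Conversely, let $y\in\ker\rho$. Then $y\in P$. If a power $y^m$ lies in $\gamma_k(P)$, its class in $\gamma_k(P)/\gamma_{k+1}(P)$ is killed by $g$. Since $g$ is injective, this class has finite order. By induction, each $\gamma_k(P)$ contains a positive power of $y$. So $y$ has trivial image in every torsion-free nilpotent quotient of $P$.

Thus $G/N\cong\rho(G)$. The word problem in this group is solved by multiplying matrices, and the other assertions are Proposition~\ref{PropImage}.
\end{proof}

\subsection{Deformations}

\begin{proof}[Proof of Corollary~\ref{CorHecke}]
A deformation $\sigma$ maps $P$ into $\Gamma_1$, so it kills $N=\ker\rho$. The exterior powers of $\rho$ are Hecke deformations, since $R_\alpha$ is diagonalisable with eigenvalues $-q,1,\dotsc,1$.

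Conversely, let $\sigma$ be a Hecke deformation of $M$. Then $\sigma(\bs t_\alpha)^2\equiv1+z(1-t_\alpha)$ modulo $z^2$. By Theorem~\ref{ThmLie}, we obtain a homomorphism $\nn\to z\End(M)[z]$, which we write as $z^k\xi\mapsto z^k\varphi_k(\xi)$. Here $\varphi_1(\alpha^2)=1-t_\alpha$, so $\varphi_1$ is $W$-equivariant.

Suppose that $\xi\in S$ satisfies $t_\alpha\xi t_\alpha=-\xi$. Then $[\alpha^2,[\alpha^2,\xi]]=[t_\alpha,[t_\alpha,\xi]]=4\xi$ in $\End(V)$. In the same way, $[t_\alpha,[t_\alpha,\varphi_1(\xi)]]=4\varphi_1(\xi)$ in $\End(M)$. Hence $\varphi_3(\xi)=\varphi_1(\xi)$. This applies to the elements $\beta^2-(t_\alpha\beta)^2$, which span $S_0$. So $\varphi_3=\varphi_1$ on $S_0$.

Let $\varphi$ be the map $\varphi_1\oplus\varphi_2$ on $\mathfrak{gl}(V)=S\oplus A$. We have shown that $[\varphi(\xi),\varphi(\eta)]=\varphi([\xi,\eta])$ for $\xi\in S$ and all $\eta$. Since $S$ generates $\mathfrak{gl}(V)$, the map $\varphi$ makes $M$ a module for $\mathfrak{gl}(V_\CC)$. The rank one idempotent $\alpha^2/2$ acts as the idempotent $(1-t_\alpha)/2$. All rank one idempotents are conjugate under $\mathrm{SL}(V_\CC)$, so each diagonal matrix unit acts as an idempotent. Thus $M$ is a sum of weight spaces with weights in $\{0,1\}^n$, and hence a direct sum of exterior powers of $V_\CC$. On each exterior power, $1-\varphi(\alpha^2)$ is the natural action of $t_\alpha$. So this decomposition is one of $W$-modules.
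\end{proof}

\subsection{Parabolic subgroups and asphericity}

\begin{proof}[Proof of Corollary~\ref{CorIncompatible}]
(1) A Carter diagram of $w$ is connected and bipartite, with at least five vertices. If it had no induced path on four vertices, it would be complete bipartite, and would contain an induced $K_{1,4}$ or $K_{2,3}$. The first is an affine Dynkin diagram, which contradicts the linear independence of the roots. In the second, linear independence forces the product of the inner products around each of the three $4$-cycles to be $-1$. This is impossible, as each edge lies on two of these cycles.

So $w$ has a divisor $x$ with a reduced decomposition whose diagram is a path on four vertices. Let $\alpha_1,\dotsc,\alpha_4$ be its roots, in the order of the path. By \cite{Bessis}, $G([1,x])$ is the braid group on five strands, with standard generators $\bs t_{\alpha_i}$. By Proposition~\ref{PropBurau} and Equations~\eqref{EqtChi} and~\eqref{EqtRalpha}, the numbers $c_{ij}=c_{\alpha_i}(\alpha_j)$ satisfy
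\[ c_{ii}=1+q,\qquad c_{i,i+1}c_{i+1,i}=q,\qquad c_{ij}=0\ \text{ for }|i-j|>1. \]
The matrix $(c_{ij})$ is invertible over $\QQ(q)$. So $V\otimes\QQ(q)$ is the direct sum of the span of the $\alpha_i$ and the common kernel of the $c_{\alpha_i}$. The braid group acts trivially on the second summand. After rescaling the $\alpha_i$, it acts on the first by the classical reduced Burau representation. Bigelow \cite{Bigelow} proved that this representation is not faithful. The assertion now follows from Theorem~\ref{ThmBurau}.

(2) We may take $w=w_m$ with $n-m\geq5$. The previous paragraph applies to $x=s_{m+2}s_{m+3}s_{m+4}s_{m+5}$. So it is enough to prove that, if $K$ is aspherical, then $G([1,x])\to G$ is injective.

The involution $r=\varepsilon_{m+1}\cdots\varepsilon_n$ normalises $W$ and commutes with $w$. Hence it acts on $K$. Its fixed set is the subcomplex $K^r$ of those simplices whose entries are block diagonal, with blocks of sizes $m$ and $n-m$. Lift $r$ to an involution of the universal cover that fixes a vertex. We use Smith's theorem \cite[Chapter~VII, Section~10]{Brown}: if a cellular involution of a finite-dimensional contractible complex has a subcomplex as its fixed set, then this subcomplex is acyclic modulo $2$. In our case, the fixed set is therefore a connected cover of $K^r$, and its fundamental group
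\[ Z=\ker\big(\pi_1(K^r)\to G\big) \]
has no quotient of order $2$.

By Equation~\eqref{EqtWm}, the second block of $w$ is the Coxeter element $c=\varepsilon_{m+1}s_{m+2}\cdots s_n$ of type $B_{n-m}$. The function $\dim\Mov$ is additive over the two blocks and subadditive on products. So taking second blocks defines a homomorphism $\psi:\pi_1(K^r)\to G([1,c])$, whose target is the Artin group of type $B_{n-m}$. The subgroup $\psi(Z)$ lies in the pure Artin group. That group is finitely generated and residually torsion-free nilpotent \cite{FalkRandell,Marin}, hence residually a finite $2$-group. Since $Z$ has no quotient of order $2$, we get $\psi(Z)=1$.

The map $G([1,x])\to G$ factors through $\pi_1(K^r)$. The composite of $G([1,x])\to\pi_1(K^r)$ with $\psi$ is the inclusion of a standard parabolic subgroup of an Artin group, which is injective \cite{vdL}. An element of the kernel of $G([1,x])\to G$ maps into $Z$, and is therefore trivial.
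\end{proof}

\appendix

\section{Proof of the lemma on higher degrees}\label{AppLemma}

The following statement can also be derived from the Serre presentation of twisted affine Lie algebras \cite{Kac}. We give a direct proof, in the manner of the computations for Steinberg Lie algebras in \cite{KasselLoday}.

\begin{lemma}\label{LemAppendix}
Let $n\geq4$. Let $\hh$ be the real Lie algebra generated by the space of symmetric $n\times n$ matrices, subject to all the linear relations satisfied by the commutators of two such matrices. Then the map $\xi\mapsto z\xi$ extends to an isomorphism $\hh\to\nn\otimes\RR$.
\end{lemma}

\begin{proof}
Distinct letters $i,j,l,p$ denote distinct indices. With $E_{ij}$ the matrix units, we put
\[ a_i=E_{ii},\qquad x_{ij}^{(1)}=E_{ij}+E_{ji},\qquad x_{ij}^{(k+1)}=[a_i,x_{ij}^{(k)}]. \]
The $a_i$ commute with each other, and both $a_l$ and $a_i+a_j$ commute with $x_{ij}^{(1)}$. So they commute with every $x_{ij}^{(k)}$. It follows that $[a_j,x_{ij}^{(k)}]=-x_{ij}^{(k+1)}$ and $x_{ji}^{(k)}=(-1)^{k-1}x_{ij}^{(k)}$.

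In degree $2$, we have $[x_{ij}^{(1)},x_{jl}^{(1)}]=x_{il}^{(2)}$ and $[x_{ij}^{(1)},x_{pl}^{(1)}]=0$. Applying the derivations $\operatorname{ad}a_i$ and $-\operatorname{ad}a_l$ repeatedly, we obtain
\begin{equation}\label{EqtSteinberg}
[x_{ij}^{(k)},x_{jl}^{(m)}]=x_{il}^{(k+m)},\qquad[x_{ij}^{(k)},x_{pl}^{(m)}]=0\qquad(k,m\geq1).
\end{equation}

Fix a degree $d\geq2$, and put $H_{ij}(k)=[x_{ij}^{(k)},x_{ji}^{(d-k)}]$ for $1\leq k\leq d-1$. We have
\begin{equation}\label{EqtSym}
H_{ji}(k)=(-1)^dH_{ij}(k)=-H_{ij}(d-k).
\end{equation}
By Equation~\eqref{EqtSteinberg}, the Jacobi identity for $x_{ij}^{(k)}$, $x_{jl}^{(k')}$ and $x_{li}^{(k'')}$ reads
\begin{equation}\label{EqtCyclic}
H_{ij}(k)+H_{jl}(k')+H_{li}(k'')=0\qquad(k,k',k''\geq1,\ k+k'+k''=d).
\end{equation}

We claim that $H_{ij}(k)$ is zero when $d$ is even, and independent of $k$ when $d$ is odd. For $d=2$ and $d=3$, this follows from Equation~\eqref{EqtSym}. Let $d\geq4$, and put $\Delta_{ij}(k)=H_{ij}(k+1)-H_{ij}(k)$. Comparing Equation~\eqref{EqtCyclic} for the triples $(k+1,1,d-k-2)$ and $(k,2,d-k-2)$ gives
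\[ \Delta_{ij}(k)=\Delta_{jl}(1)\qquad(1\leq k\leq d-3). \]
Take $k=1$. Since $n\geq4$, we see that $\Delta_{jl}(1)$ does not depend on $l$, and then that it does not depend on $j$. Call this element $c$. Equation~\eqref{EqtSym} gives $c=(-1)^dc$ and $\Delta_{ij}(d-2)=(-1)^dc$. So all the differences $\Delta_{ij}(k)$ are equal to $c$, and $c=0$ when $d$ is odd. When $d$ is even, Equation~\eqref{EqtSym} gives $H_{ij}(k)=(k-d/2)c$, and Equation~\eqref{EqtCyclic} becomes $-dc/2=0$. This proves the claim.

For odd $d$, write $H_{ij}$ for the common value. Since $H_{ji}=-H_{ij}$ and $H_{ij}+H_{jl}+H_{li}=0$, these elements span a space of dimension at most $n-1$.

Let $\mathfrak l$ be the span of the $a_i$, the $x_{ij}^{(k)}$ and the $H_{ij}$ of all degrees. It is stable under each $\operatorname{ad}a_i$. Let $y$ be one of the remaining generators. By Equation~\eqref{EqtSteinberg} and the definition of $H_{ij}(k)$, we have $[y,x_{ij}^{(k)}]\in\mathfrak l$. If $y\neq x_{ij}^{(1)}$, then $[y,H_{ij}]\in\mathfrak l$ by the Jacobi identity and Equation~\eqref{EqtSteinberg}. The case $y=x_{ij}^{(1)}$ reduces to this one, as $H_{ij}=-H_{jl}-H_{li}$. Hence $\mathfrak l=\hh$.

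So, for $d\geq2$, the dimension of $\hh_d$ is at most $n(n-1)/2$ when $d$ is even, and at most $n(n-1)/2+n-1$ when $d$ is odd. These are the dimensions of the components of $\nn$. Finally, the images of $x_{ij}^{(d)}$ and $H_{ij}$ are $z^d\big(E_{ij}+(-1)^{d-1}E_{ji}\big)$ and $2z^d(E_{ii}-E_{jj})$, and these span the component of degree $d$. Therefore the map is an isomorphism.
\end{proof}

\end{document}
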